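# A short proof of the large-time asymptotics of two-dimensional micropolar flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolese, Busuioc, Iftimie and Perusato recently proved a Wiegner-type decay theorem for finite energy solutions of the planar micropolar equations with spin viscosity $\gamma\ge0$. We give a short, self-contained proof. The theorem follows from one inequality, which bounds the distance to the linear flow by the time average of the energy. The proof of this inequality uses one fixed frequency cut-off and only the symmetry and coercivity of the linear part. For $\gamma=0$ it also removes a regularity assumption on the data and improves the error estimate for the microrotation.

## 1. Introduction

Fix $\mu,\chi>0$ and $\gamma\ge0$. The micropolar equations on $\mathbb R^2$ are

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla\pi&=(\mu+\chi)\Delta u-2\chi\nabla^\perp h,\qquad \operatorname{div}u=0,\\
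\partial_th+u\cdot\nabla h&=\gamma\Delta h+2\chi\omega-4\chi h,
\end{aligned}\tag{1}
$$

where $\omega=\operatorname{curl}u=\partial_1u_2-\partial_2u_1$ and $\nabla^\perp=(-\partial_2,\partial_1)$. We write $z=(u,h)$ and $\mathcal H=L^2_\sigma\times L^2$, where $L^2_\sigma$ is the space of divergence-free $L^2$ fields. The $L^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Other Lebesgue norms carry a subscript.

As in [1], a *finite energy solution* with datum $z_0=(u_0,h_0)\in\mathcal H$ is a distributional solution of (1) such that:

- $z:[0,\infty)\to\mathcal H$ is bounded and weakly continuous, and $z(0)=z_0$;
- $\nabla u\in L^2((0,\infty)\times\mathbb R^2)$, and the same holds for $\nabla h$ if $\gamma>0$.

No energy inequality is assumed. Let $z_L=(u_L,h_L)$ be the solution with the same datum of the linear system obtained by deleting $u\cdot\nabla u$, $u\cdot\nabla h$ and $\nabla\pi$. Put

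$$
v(t)=e^{\mu t\Delta}\big(u_0-\tfrac12\nabla^\perp h_0\big),\qquad
\zeta_\Gamma(t)=\begin{cases}(1+t)^{-2\Gamma},&0\le\Gamma<1,\\ (1+t)^{-2}\log^2(e+t),&\Gamma=1,\\ (1+t)^{-2},&1<\Gamma\le2.\end{cases}
$$

**Theorem 1 (decay).** *Let $\gamma\ge0$ and $0\le\Gamma\le2$. Let $z$ be a finite energy solution, and assume that $\|v(t)\|^2=O(t^{-\Gamma})$ as $t\to\infty$. Then:*

*(i) $\|u(t)\|^2=O(t^{-\Gamma})$ and $\|h(t)\|^2=O(t^{-\Gamma-1})$ as $t\to\infty$;*

*(ii) $\|z(t)-z_L(t)\|^2\lesssim\zeta_\Gamma(t)$ for $t\ge0$;*

*(iii) $\|h(t)-h_L(t)\|^2\lesssim(1+t)^{-1}\zeta_\Gamma(t)$ for $t\ge0$.*

We deduce this from two statements that need no decay hypothesis. Set

$$
E(t)=\|z(t)\|^2,\qquad I(t)=1+\int_0^tE(s)\,ds .
$$

**Theorem 2 (comparison).** *Every finite energy solution satisfies $E(t)\to0$ as $t\to\infty$, and*

$$
\|z(t)-z_L(t)\|+\sqrt t\,\|h(t)-h_L(t)\|\le C\,\frac{I(t)}t\qquad(t\ge1).\tag{2}
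$$

*The constant $C$ depends only on $\mu$, $\chi$ and $\|z_0\|$. In particular, it is independent of $\gamma\ge0$.*

**Theorem 3 (linear profile).** *There is a constant $C=C(\mu,\chi,\gamma)$ such that, for all $z_0\in\mathcal H$ and $t\ge1$,*

$$
\|u_L(t)-v(t)\|+\sqrt t\,\big\|h_L(t)-\tfrac12\operatorname{curl}v(t)\big\|\le C\big(t^{-1}\|u_0\|+t^{-3/2}\|h_0\|\big).
$$

### Previous results

For the Navier–Stokes equations, the rates $\zeta_\Gamma$ are due to Wiegner [10], who built on Schonbek's Fourier splitting method [8]. For (1), the best results I know are those of Brandolese, Busuioc, Iftimie and Perusato [1]. Theorem 3 is their Theorem 1.1. Their main result, Theorem 1.2, consists of:

- statement (i) for all $\gamma\ge0$;
- statements (ii) and (iii) for $\gamma>0$;
- statement (ii) for $\gamma=0$, under the extra assumption $\int(1+|\xi|)\,|\hat z_0(\xi)|\,d\xi<\infty$.

Theirs is the only proof I know of. Besides the energy equality, it uses:

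- enstrophy-type identities and their time-weighted versions, which need a second renormalization argument when $\gamma=0$;
- an entry-by-entry analysis of the explicit linear semigroup;
- several rounds of Fourier splitting, first with logarithmic and then with algebraic weights;
- an energy estimate for $z-z_L$ based on $L^\infty$ bounds for $z_L$ and $\nabla z_L$;
- for (iii), decay estimates for higher derivatives taken from [5].

### What is new

The proof below needs none of these five ingredients. After the energy equality, it does not distinguish $\gamma=0$ from $\gamma>0$. The new statements are inequality (2) and, for $\gamma=0$, statement (iii) and statement (ii) without the extra assumption.

When $\gamma=0$ the function $h$ is merely in $L^2$, so the usual $H^1$ estimate is not available. We replace $\|\nabla z\|$ by

$$
D=\big\|\min(|\xi|,1)\,\hat z\big\|.
$$

This quantity involves derivatives of the low frequencies only, and these are smooth. Its high-frequency part is controlled by subtracting the low-frequency energy balance from the energy equality. It then satisfies the inequality $(D^2)'\lesssim D^4$, familiar from the planar Navier–Stokes equations, and Duhamel's formula does the rest.

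Several ideas are borrowed. For Navier–Stokes, obtaining decay from monotonicity of the gradient norm and Duhamel's formula is the method of Kreiss, Hagstrom, Lorenz and Zingano [6]. Brandolese, Pageard and Perusato [2] use it to bound the distance to the heat flow by the time average of a majorant of the energy. Separate energy balances for the low and high frequencies of weak solutions appear in [7]. Measuring the two ranges in different norms is standard for partially dissipative systems [3]. The energy equality is obtained, as in [1], by the method of DiPerna and Lions [4], and we include its proof.

We do not reprove the other results of [1] (existence, the enstrophy identities, the decay of $\nabla u$), and we do not use them.

## 2. Preliminaries

We use the unitary Fourier transform. Let $P$ be the Fourier cut-off to $\{|\xi|\le1\}$, and call $f\in L^2$ *band-limited* if $Pf=f$. We use the inequalities of Ladyzhenskaya and Bernstein:

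$$
\|f\|_4^2\lesssim\|f\|\,\|\nabla f\|\quad(f\in H^1),\qquad\quad
\|f\|_\infty+\|\nabla f\|_4\lesssim\|f\|_4\lesssim\|f\|\quad(f\text{ band-limited}).
$$

### The linear operator

Let $r=|\xi|$, and describe $(u,h)\in\mathcal H$ by the coordinates $(a,b)=(\hat\omega/r,\hat h)$. Since $\operatorname{div}u=0$, we have $|a|=|\hat u|$. The linear system is $\partial_tz_L+Az_L=0$, where $A$ acts on $(a,b)$ by the symmetric matrix

$$
S(r)=\begin{pmatrix}(\mu+\chi)r^2&-2\chi r\\-2\chi r&4\chi+\gamma r^2\end{pmatrix}.
$$

Put $\nu=\frac12\min(\mu,\chi)$. Since $2|b|^2\le r^2|a|^2+|ra-2b|^2$, the quadratic form of $S(r)$ satisfies

$$
\mu r^2|a|^2+\chi|ra-2b|^2+\gamma r^2|b|^2\ \ge\ \nu\big(r^2|a|^2+|b|^2\big).
$$

Thus $A$ is self-adjoint and nonnegative on $\mathcal H$, it commutes with $P$, and

$$
S(r)\ge\nu\min(r^2,1),\qquad\quad \|A^{1/2}(u,h)\|^2\ge\nu\|h\|^2.\tag{3}
$$

Let $\psi\in P\mathcal H$, $\tau>0$, $k\in\{0,1\}$, and put $\phi=A^{k/2}e^{-\tau A}\psi$. By (3) and the bound $\sqrt x\,e^{-x/2}\le1$, we have $|\hat\phi|\le\tau^{-k/2}e^{-\nu\tau r^2/2}|\hat\psi|$. Cauchy–Schwarz in $\xi$ and Ladyzhenskaya's inequality give, respectively,

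$$
\|\nabla\phi\|_\infty\lesssim\tau^{-1-k/2}\|\psi\|,\qquad\quad\|\phi\|_4\lesssim\tau^{-1/4-k/2}\|\psi\|,\tag{4}
$$

with constants depending only on $\nu$.

### The energy equality

**Lemma 4.** *For every finite energy solution, $E$ is locally absolutely continuous on $[0,\infty)$, and $\frac12E'+\|A^{1/2}z\|^2=0$ almost everywhere.*

*Proof.* Let $g=2\chi\omega-4\chi h$. The claim is the sum of the identities

$$
\tfrac12\tfrac d{dt}\|u\|^2+(\mu+\chi)\|\omega\|^2=2\chi\langle h,\omega\rangle,\qquad
\tfrac12\tfrac d{dt}\|h\|^2+\gamma\|\nabla h\|^2=\langle g,h\rangle,
$$

understood in integrated form, with the $\gamma$ term absent if $\gamma=0$.

We use the following standard lemma [9, Ch. III, Lemma 1.2]. If $V\subset H\subset V'$ is a Hilbert triple, $f\in L^2(0,T;V)$ and $f'\in L^2(0,T;V')$, then $f\in C([0,T];H)$ and $\frac d{dt}\|f\|_H^2=2\langle f',f\rangle$. By Ladyzhenskaya's inequality, $u\otimes u\in L^2((0,T)\times\mathbb R^2)$. So the lemma applies to $u$ with $V=H^1\cap L^2_\sigma$ and gives the first identity. If $\gamma>0$, it gives the second in the same way.

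Now let $\gamma=0$. Let $\rho_\delta$ be a standard mollifier supported in $\{|y|\le\delta\}$, and put $h_\delta=\rho_\delta*h$. Then $h_\delta\in H^1(0,T;L^2)$ and

$$
\partial_th_\delta+u\cdot\nabla h_\delta=\rho_\delta*g+R_\delta,
$$

$$
R_\delta(x)=\int\nabla\rho_\delta(y)\cdot\big(u(x)-u(x-y)\big)\big(h(x-y)-h(x)\big)\,dy .
$$

The term $h(x)$ could be inserted here because $\operatorname{div}u=0$. By Cauchy–Schwarz,

$$
\|R_\delta\|_1\lesssim\|\nabla u\|\sup_{|y|\le\delta}\|h(\cdot-y)-h\|.
$$

Hence $R_\delta\to0$ in $L^1((0,T)\times\mathbb R^2)$, by dominated convergence in time.

Define $\beta_n$ by $\beta_n(0)=0$ and $\beta_n'(x)=\max(-n,\min(x,n))$. Multiply the equation for $h_\delta$ by $\beta_n'(h_\delta)$ and integrate. The transport term vanishes, since $\beta_n(h_\delta)\in H^1$ and $u\in L^2_\sigma$. For $0\le s\le t$ we get

$$
\int\beta_n(h_\delta(t))\,dx-\int\beta_n(h_\delta(s))\,dx=\int_s^t\!\!\int(\rho_\delta*g+R_\delta)\,\beta_n'(h_\delta).
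$$

Let $\delta\to0$. The term with $R_\delta$ disappears because $|\beta_n'|\le n$. The other terms converge because mollifications converge in $L^2$, and $\beta_n'$ is 1-Lipschitz with $\beta_n'(0)=0$. Now let $n\to\infty$. Dominated convergence gives $\frac12\|h(t)\|^2-\frac12\|h(s)\|^2=\int_s^t\langle g,h\rangle$. ∎

## 3. Proof of Theorem 2

In this section, the constants in the estimates depend only on $\nu$ and $\|z_0\|$. Write

$$
p=Pz,\qquad q=z-p,\qquad D^2=\|\nabla p\|^2+\|q\|^2,\qquad F=\|z\|^{1/2}D^{3/2},
$$

and split $z_L=p_L+q_L$ in the same way. By Lemma 4 and (3), $E$ is nonincreasing and

$$
2\nu\int_s^tD^2\le E(s)-E(t)\qquad(0\le s\le t).\tag{5}
$$

### Step 1. The nonlinear term

By density, we may test (1) against any $\phi\in P\mathcal H$. This gives $p'+Ap=N$, where $N(t)\in P\mathcal H$ is defined by

$$
\langle N,\phi\rangle=\langle u\cdot\nabla\phi,z\rangle=\langle u\cdot\nabla\phi,q\rangle-\langle u\cdot\nabla p,\phi\rangle .\tag{6}
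$$

We have $|u|\le|p|+|q|$ pointwise, and $\|p\|_4+\|q\|\lesssim(\|z\|D)^{1/2}$. Hence, for every band-limited $f$,

$$
\big\||u|\,|f|\big\|\le\|p\|_4\|f\|_4+\|q\|\,\|f\|_\infty\lesssim(\|z\|D)^{1/2}\|f\|_4 .\tag{7}
$$

Estimate the first expression in (6) directly. Estimate the second by (7) with $f=\nabla\phi$ and $f=\phi$. We obtain

$$
|\langle N,\phi\rangle|\le E\,\|\nabla\phi\|_\infty,\qquad\quad|\langle N,\phi\rangle|\lesssim F\,\|\phi\|_4 .\tag{8}
$$

In particular, $N$ is bounded in $L^2$. Since $A$ is bounded on $P\mathcal H$, the map $t\mapsto p(t)\in P\mathcal H$ is Lipschitz. Therefore $\|\nabla p\|^2$ and $\|q\|^2=E-\|p\|^2$ are locally absolutely continuous.

### Step 2. Decay of $D$

Taking $\phi=p$ in (6) gives

$$
\tfrac12\tfrac d{dt}\|p\|^2+\|A^{1/2}p\|^2=\langle u\cdot\nabla p,q\rangle.
$$

Subtract this from the energy equality. Since $\|A^{1/2}z\|^2-\|A^{1/2}p\|^2=\|A^{1/2}q\|^2\ge\nu\|q\|^2$, we get

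$$
\tfrac12\tfrac d{dt}\|q\|^2+\nu\|q\|^2\le\|u\cdot\nabla p\|\,\|q\|.\tag{9}
$$

Taking $\phi=-\Delta p$ in (6) and using (3) gives

$$
\tfrac12\tfrac d{dt}\|\nabla p\|^2+\nu\|\Delta p\|^2\le\|u\cdot\nabla\Delta p\|\,\|q\|+\|u\cdot\nabla p\|\,\|\Delta p\|.\tag{10}
$$

Let $G^2=\|\Delta p\|^2+\|q\|^2$. By Bernstein and Ladyzhenskaya, $\|\nabla\Delta p\|_4\lesssim\|\nabla p\|_4\lesssim(DG)^{1/2}$. So, by (7), both $\|u\cdot\nabla p\|$ and $\|u\cdot\nabla\Delta p\|$ are $\lesssim DG^{1/2}$. Adding (9) and (10) and using Young's inequality, we find

$$
\tfrac12(D^2)'+\nu G^2\le CDG^{3/2}\le\nu G^2+C'D^4 .
$$

By (5), $\int_0^\infty D^2\le E(0)/(2\nu)$. Grönwall's lemma therefore gives $D(t)\lesssim D(s)$ whenever $s\le t$. Square this, integrate over $s\in[t/2,t]$, and use (5) again:

$$
tD(t)^2\lesssim E(t/2)-E(t).\tag{11}
$$

The right side tends to $0$, because $E$ has a limit at infinity. Since $t^{3/4}F=E^{1/4}(tD^2)^{3/4}$, we conclude that

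$$
t^{3/4}F(t)\lesssim E(t/2)\quad(t>0),\qquad\quad t^{3/4}F(t)\to0\quad(t\to\infty).\tag{12}
$$

By monotonicity, $E(t/4)\le4I(t)/t$. So (12) also gives

$$
\sup_{t/2\le s\le t}F(s)\lesssim t^{-7/4}I(t).\tag{13}
$$

### Step 3. High frequencies

By (7) and Bernstein's inequality, $\|u\cdot\nabla p\|\lesssim F$. Thus (9) implies $\frac d{dt}\|q\|^2+\nu\|q\|^2\lesssim F^2$. Solving this inequality on $[t/2,t]$ and using (13), we get

$$
\|q(t)\|\lesssim e^{-\nu t/4}+t^{-7/4}I(t).
$$

Also $\|q_L(t)\|\le e^{-\nu t}\|z_0\|$ by (3). Since $I\ge1$,

$$
\|q(t)-q_L(t)\|\lesssim t^{-3/2}I(t)\qquad(t\ge1).\tag{14}
$$

### Step 4. Low frequencies

Duhamel's formula reads $p(t)-p_L(t)=\int_0^te^{-(t-s)A}N(s)\,ds$. By duality, (4) and (8) give, for $k=0,1$,

$$
\|A^{k/2}e^{-\tau A}N(s)\|\lesssim\tau^{-k/2}\min\big\{\tau^{-1}E(s),\ \tau^{-1/4}F(s)\big\}.\tag{15}
$$

Use the first bound for $s<t/2$. Use the second, together with (13), for $s>t/2$. Then

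$$
\begin{aligned}
\|A^{k/2}(p-p_L)(t)\|&\lesssim t^{-1-k/2}\int_0^{t/2}E(s)\,ds+t^{-7/4}I(t)\int_{t/2}^t(t-s)^{-1/4-k/2}\,ds\\
&\lesssim t^{-1-k/2}I(t).
\end{aligned}
$$

The case $k=0$ bounds $\|P(z-z_L)\|$. By (3), the case $k=1$ bounds $\|P(h-h_L)\|$. Together with (14), this proves (2).

### Step 5. The energy tends to zero

Use the second bound in (15), with $k=0$, on all of $[0,t]$, and substitute $s=t\sigma$:

$$
\|(p-p_L)(t)\|\lesssim\int_0^1(1-\sigma)^{-1/4}\sigma^{-3/4}\,\big[(t\sigma)^{3/4}F(t\sigma)\big]\,d\sigma .
$$

By (12) and dominated convergence, this tends to $0$. Moreover, $\|p_L(t)\|\le\|e^{\nu t\Delta}z_0\|\to0$ by (3), and $\|q(t)\|\le D(t)\to0$ by (11). Hence $E(t)\to0$. ∎

## 4. Proof of Theorem 3

Here the constants depend only on $\mu,\chi,\gamma$. Index matrix entries by $i,j\in\{0,1\}$. In the coordinates $(a,b)$, the pair $(v,\frac12\operatorname{curl}v)$ is

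$$
e^{-\mu tr^2}\big(a_0+\tfrac r2b_0\big)\,\big(1,\tfrac r2\big),
$$

where $(a_0,b_0)$ are the coordinates of $z_0$. By Plancherel's theorem, it suffices to show that

$$
\Big|\big(e^{-tS(r)}\big)_{ij}-e^{-\mu tr^2}(r/2)^{i+j}\Big|\lesssim t^{-1-(i+j)/2}\qquad(r>0,\ t\ge1).\tag{16}
$$

Fix a sufficiently small $r_0\in(0,1]$. For $r\ge r_0$, both terms on the left are $O(e^{-ct})$ uniformly in $r$, for some $c>0$. For the first term this follows from (3).

For $r\le r_0$, let $\lambda\le\Lambda$ be the eigenvalues of $S(r)$. We have $4\chi\le\Lambda\le\operatorname{tr}S=4\chi+O(r^2)$ and $\det S=4\mu\chi r^2+O(r^4)$. Hence

$$
\lambda=\frac{\det S}{\Lambda}=\mu r^2+O(r^4).
$$

The bottom row of $S$ shows that an eigenvector for $\lambda$ is $(1,m)$, with

$$
m=\frac{2\chi r}{4\chi+\gamma r^2-\lambda}=\frac r2\big(1+O(r^2)\big).
$$

Since $S$ is symmetric,

$$
\big(e^{-tS}\big)_{ij}=e^{-t\lambda}\frac{m^{i+j}}{1+m^2}+O(e^{-4\chi t}).
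$$

Both $\lambda$ and $\mu r^2$ are at least $\nu r^2$, so the mean value theorem gives $|e^{-t\lambda}-e^{-\mu tr^2}|\lesssim tr^4e^{-\nu tr^2}$. The left side of (16) is therefore at most a constant times

$$
r^{i+j}(r^2+tr^4)\,e^{-\nu tr^2}+e^{-4\chi t}\lesssim t^{-1-(i+j)/2}.
$$

This proves (16). ∎

## 5. Proof of Theorem 1

The constants may now depend on the solution and on $\Gamma$. Statements (ii) and (iii) are clear for $t\le1$, because $\|z\|,\|z_L\|\le\|z_0\|$. So let $t\ge1$.

The heat semigroup satisfies $\|\operatorname{curl}v(t)\|\lesssim t^{-1/2}\|v(t/2)\|$. Since $\Gamma\le2$, the hypothesis and Theorem 3 give

$$
\|z_L(t)\|^2+t\|h_L(t)\|^2\lesssim t^{-\Gamma}.\tag{17}
$$

Combining this with (2), we obtain a closed differential inequality:

$$
I'=E\le2\|z_L\|^2+2\|z-z_L\|^2\le Ct^{-\Gamma}+C\,(I/t)^2 .\tag{18}
$$

Let $\theta=\Gamma$ if $\Gamma<1$, and $\theta=\frac34$ otherwise. Put $\varepsilon=(1-\theta)/2$. Since $E\to0$, we have $I/t\to0$. So for large $t$, (18) gives $I'\le Ct^{-\theta}+\varepsilon I/t$, that is,

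$$
(t^{-\varepsilon}I)'\le Ct^{-\theta-\varepsilon}.
$$

As $\theta+\varepsilon<1$, integration yields $I(t)\lesssim t^{1-\theta}$. If $\Gamma\ge1$, this shows that the last term of (18) is $O(t^{-3/2})$, hence integrable, and we integrate (18) directly. In both cases,

$$
I(t)\lesssim1+\int_1^ts^{-\Gamma}\,ds,\qquad\text{and so}\qquad\big(I(t)/t\big)^2\lesssim\zeta_\Gamma(t).
$$

Inserting this in (2) proves (ii) and (iii). Finally, $\zeta_\Gamma(t)\lesssim t^{-\Gamma}$ for $0\le\Gamma\le2$, so (i) follows from (ii), (iii) and (17). ∎

**Remark.** Under the hypotheses of Theorem 1, Theorems 1 and 3 together give

$$
\|u(t)-v(t)\|^2+t\,\big\|h(t)-\tfrac12\operatorname{curl}v(t)\big\|^2\lesssim\zeta_\Gamma(t)\qquad(t\ge1).
$$

This was obtained in [1] for $\gamma>0$. The same profile, which involves no viscosity other than $\mu$, is therefore valid for $\gamma=0$, with the same error rate and under the same assumptions on the data.
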